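# A short proof of strong well-posedness for McKean–Vlasov equations with Yamada–Watanabe diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin, Meyer-Brandis and Proske proved strong existence and uniqueness, with explicit error and growth bounds for the Picard iterates, for McKean–Vlasov equations with a one-sided Lipschitz drift and a rowwise Yamada–Watanabe diffusion. We prove their theorem, with the same constants, from Itô's formula and two short lemmas. The proof uses no weak solutions, no tightness and no Yamada–Watanabe theorem, and it works under weaker hypotheses. As a by-product, their pathwise Lyapunov exponent improves by a factor of two, which is optimal.

## 1. Introduction

We consider the equation
$$
dX_t=b\big(t,X_t,\mathcal L(X_t)\big)\,dt+\sigma(t,X_t)\,dW_t \tag{1}
$$
in $\mathbb R^m$. The diffusion may be degenerate. Neither coefficient need be locally Lipschitz in space or of linear growth.

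### Previous work

Bahlali, Mezerdi and Mezerdi [1] treated (1) under a Yamada–Watanabe condition in dimension one, with bounded coefficients. Hölder diffusions were also studied in [2, 5]. The result considered here is the multidimensional existence and uniqueness theorem of Kalinin, Meyer-Brandis and Proske [6, Theorem 3.25]. Theirs is the only proof of it that I know. It has four stages:

1. first-moment estimates for Itô processes, using Bihari's inequality;
2. a weak solution of the equation with frozen law, from a weak existence theorem up to explosion, a non-explosion argument and an extension to general initial laws;
3. the Yamada–Watanabe theorem, which makes this solution strong;
4. a fixed-point argument in a complete space of measure flows.

Recent work under other hypotheses also passes through weak existence and a Yamada–Watanabe theorem [9, 10]. The alternative method of Gyöngy and Krylov [3] uses tightness and Skorokhod's representation theorem.

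For equations without law dependence, Euler approximations have been estimated directly by Yamada [13], Krylov [7], and Gyöngy and Rásonyi [4]. The papers [4, 13] treat scalar equations. The paper [7] assumes monotonicity in the Euclidean norm, which fails already for $b=0$ and $\sigma(x)=\sqrt{|x|}$.

### What is new

One inequality, Lemma 3, replaces stages 2 and 3. It says that two approximate solutions are close in $L^1$ as long as *one* of them stays bounded. Applied to an Euler approximation and the zero process, it gives non-explosion and the moment bound. Applied to two Euler approximations, it shows that they converge.

The inequality rests on writing the Yamada–Watanabe test function as an average of translates of the $\ell^1$ norm. The one-sided condition on the drift can then simply be averaged as well. Stage 1 reduces to Lemma 2, and stage 4 to summing a series in $L^1$.

The proof also gives more than [6]:

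- The assumption $\sigma(\cdot,0)=0$ is needed only for the explicit growth bound. In particular, additive noise is allowed.
- Only the sum of the $m$ coordinatewise conditions on the drift is needed.
- The pathwise Lyapunov exponent in [6] can be doubled (Section 6).

The ingredients have precedents. The test functions are those of Yamada and Watanabe [14]. Lemma 2 is the vanishing of local time, as in Le Gall [8]. The use of stopped Euler approximations follows [7], and iteration on the law is classical [12].

Besides Itô's formula, Gronwall's lemma and basic integration theory, we use one standard fact [11, Chapter IV]: if $\int_0^T|H^n-H|^2dt\to0$ a.s., then $\int_0^\cdot H^n\,dW\to\int_0^\cdot H\,dW$ uniformly on $[0,T]$ in probability.

## 2. The theorem

We use the setting of [6], with the initial time shifted to $0$. The filtered probability space satisfies the usual conditions and carries a $d$-dimensional Brownian motion $W$. The initial value $\xi$ is $\mathcal F_0$-measurable and integrable. A solution is *strong* if it is adapted to the usual augmentation of the filtration generated by $\xi$ and $W$.

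We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|x\|=\sum_i|x_i|$, and $S_i$ for the $i$-th row of a matrix $S$. The function $\operatorname{sgn}$ acts coordinatewise, with $\operatorname{sgn}0=0$. Let $\mathcal W_1$ be the Wasserstein distance for $|\cdot|$, and let $\mathcal P_1$ be the set of laws with finite first moment.

The measure variable ranges over a separable metrisable space $\mathcal P\supseteq\mathcal P_1$ of laws on $\mathbb R^m$. We assume that $t\mapsto\mathcal L(X_t)$ is Borel for every continuous process $X$ with laws in $\mathcal P$. We are given a Borel function $\vartheta:\mathcal P^2\to[0,\infty)$, not necessarily a metric, with $\vartheta\le\mathcal W_1$. Thus
$$
\vartheta\big(\mathcal L(U),\mathcal L(V)\big)\le \mathcal W_1\big(\mathcal L(U),\mathcal L(V)\big)\le E\|U-V\|. \tag{2}
$$
The requirement in [6] is $\vartheta(\mathcal L(U),\mathcal L(V))\le E|U-V|$. This is equivalent to $\vartheta\le\mathcal W_1$, because a space carrying a Brownian motion carries every coupling.

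A *flow* is a map $\mu:[0,\infty)\to\mathcal P$. It is *locally bounded* if $t\mapsto\vartheta(\mu(t),\delta_0)$ is. Its *frozen equation* is
$$
dX_t=b\big(t,X_t,\mu(t)\big)\,dt+\sigma(t,X_t)\,dW_t. \tag{3}
$$

A *modulus* is a continuous nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $\int_0^1\rho(u)^{-2}du=\infty$. Necessarily $\rho(0)=0$.

The coefficients $b$ and $\sigma$ are Borel and satisfy the following conditions.

**(H1)** $\sigma$ is bounded on bounded sets. For each $R>0$ there is a modulus $\rho_R$ such that, for all $i$,
$$
|\sigma_i(t,x)-\sigma_i(t,y)|\le\rho_R(|x_i-y_i|)\qquad\text{whenever } t,\|x\|,\|y\|\le R.
$$
In particular, $\sigma_i(t,x)$ depends on $x$ only through $x_i$.

**(H2)** $b$ is continuous in $x$. It is bounded on every set on which $t$, $\|x\|$ and $\vartheta(\mu,\delta_0)$ are bounded.

**(H3)** There are locally integrable functions $\gamma$ and $\ell$, with $\ell\ge0$, such that
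$$
\operatorname{sgn}(x-y)\cdot\big(b(t,x,\mu)-b(t,y,\nu)\big)\le\gamma(t)\|x-y\|+\ell(t)\vartheta(\mu,\nu).
$$

For the growth bound only, we also assume:

**(H4)** $\sigma(\cdot,0)=0$, and there are locally integrable functions $g,c,h$, with $c,h\ge0$, such that
$$
\operatorname{sgn}(x)\cdot b(t,x,\mu)\le h(t)+g(t)\|x\|+c(t)\vartheta(\mu,\delta_0).
$$

**Theorem 1.** *Assume (H1)–(H3). For every locally bounded Borel flow $\mu$, equation (3) has a unique solution $X^\mu$ starting at $\xi$. It is strong and has locally bounded first moment. Moreover:*

**(i)** *Let $X,X'$ solve (1) on any common stochastic basis, with the same Brownian motion and initial value. If $\ell(t)\vartheta(\mathcal L(X_t),\mathcal L(X'_t))$ is locally integrable, then $X$ and $X'$ are indistinguishable. There is a unique strong solution $X$ of (1) with $X_0=\xi$ and locally bounded first moment.*

**(ii)** *Let $\mu_0$ be a locally bounded Borel flow, and put $\mu_n(t)=\mathcal L(X^{\mu_{n-1}}_t)$ for $n\ge1$. These are Borel maps into $(\mathcal P_1,\mathcal W_1)$ with locally bounded first moments. They converge locally uniformly to $t\mapsto\mathcal L(X_t)$. With $\Delta(T)=\sup_{t\le T}\vartheta(\mu_1(t),\mu_0(t))$,*
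$$
\sup_{t\le T}\mathcal W_1\big(\mu_n(t),\mathcal L(X_t)\big)\le\Delta(T)\sum_{i=n}^\infty\frac1{i!}\Big(\int_0^Te^{\int_s^T\gamma^+}\ell(s)\,ds\Big)^i. \tag{4}
$$

**(iii)** *Assume also (H4). Let $M$ be the set of Borel maps $\mu:[0,\infty)\to\mathcal P_1$ such that, for all $t$,*
$$
\mathcal W_1(\mu(t),\delta_0)\le v(t):=e^{\int_0^t(g+c)}E\|\xi\|+\int_0^te^{\int_s^t(g+c)}h(s)\,ds.
$$
*Then $M$ is convex and closed under locally uniform convergence. If $\mu_0\in M$, then $\mu_n\in M$ for all $n$.*

### Theorem 1 contains Theorem 3.25 of [6]

Condition (D.1) of [6] amounts to (H1) together with $\sigma(\cdot,0)=0$. Condition (D.3) is (H2), and the growth condition (D.2) is not needed. Condition (D.5) reads
$$
\operatorname{sgn}(x_i-y_i)\big(b_i(t,x,\mu)-b_i(t,y,\nu)\big)\le\sum_j\eta_{ij}(t)|x_j-y_j|+\lambda_i(t)\vartheta(\mu,\nu).
$$
Summing over $i$ gives (H3) with $\gamma=\max_j\sum_i\eta_{ij}$ and $\ell=\|\lambda\|$. These are the functions in the error estimate of [6].

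For (iii), [6] assumes condition (D.6):
$$
\operatorname{sgn}(x_i)\,b_i(t,x,\mu)\le\kappa_i+\sum_k\Big(\sum_j\upsilon_{ijk}|x_j|^{\alpha_k}+\chi_{ik}\,\vartheta(\mu,\delta_0)^{\beta_k}\Big).
$$
Here $\alpha_k,\beta_k\in(0,1]$, the coefficients are locally integrable in $t$, and $\kappa_i,\chi_{ik}\ge0$. Put $c_k=\sum_i\chi_{ik}$. Put $u_{jk}=\sum_i\upsilon_{ijk}$ if $\alpha_k=1$, and $u_{jk}=(\sum_i\upsilon_{ijk})^+$ otherwise. Summing over $i$ and using $r^\alpha\le1-\alpha+\alpha r$ gives (H4) with
$$
g=\max_j\sum_k\alpha_ku_{jk},\qquad c=\sum_k\beta_kc_k,\qquad h=\|\kappa\|+\sum_{j,k}(1-\alpha_k)u_{jk}+\sum_k(1-\beta_k)c_k.
$$
In the notation of [6], $g+c=g_1$ and $h=|\kappa|_1+h_1$. So $v$ is exactly their bound.

The extension is strict. For example, $b(x)=(-\sqrt[3]{x_1},\sqrt[3]{x_1})$ satisfies (H3) with $\gamma=\ell=0$, but it does not satisfy (D.5).

## 3. A smoothed norm

An *Itô process* is a continuous adapted process $Y$ with $dY=A\,dt+S\,dW$, where $A$ and $S$ are progressive and $|A|+|S|^2$ has locally integrable paths. We call $A$ its drift and $S$ its diffusion.

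**Taking expectations.** Let $V\ge0$ be a real Itô process and $\tau$ a bounded stopping time. Suppose that on $[0,\tau)$ the drift of $V$ is at most $qV+a$, where $q$ is a deterministic locally integrable function and $a\ge0$ is a measurable process. Then
$$
E\big[e^{-\int_0^\tau q}\,V_\tau\big]\le EV_0+E\int_0^\tau e^{-\int_0^sq}\,a_s\,ds. \tag{5}
$$
Indeed, by the product rule this inequality holds without expectations at every time up to $\tau$, with a local martingale starting at $0$ added on the right. Localise it, take expectations and apply Fatou's lemma.

**Smoothing.** Given a modulus $\rho$ and $\varepsilon\in(0,1]$, there is an even continuous probability density $\varphi$, supported in $[-\varepsilon,\varepsilon]$, such that
$$
\varphi(u)\,\rho(|u|)^2\le\varepsilon\qquad\text{for all }u.
$$
To obtain it, choose a continuous $\psi$ with compact support in $(0,\varepsilon)$ such that $0\le\psi\le1$ and $\int\psi\rho^{-2}\ge1/\varepsilon$. Then normalise $\psi(|u|)\rho(|u|)^{-2}$.

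Let $\pi(dz)=\prod_i\varphi(z_i)\,dz$ and define
$$
F(y)=\int\|y+z\|\,\pi(dz).
$$
Then
$$
\|y\|\le F(y)\le\|y\|+m\varepsilon,\qquad \nabla F(y)=\int\operatorname{sgn}(y+z)\,\pi(dz),
$$
and $F$ is $C^2$, with diagonal Hessian whose entries are $2\varphi(y_i)$. For an Itô process $Y$ with diffusion $S$, Itô's formula therefore reads
$$
dF(Y)=\nabla F(Y)\cdot dY+\sum_i\varphi(Y_i)\,|S_i|^2\,dt. \tag{6}
$$

**Lemma 2.** *Let $X,X'$ be Itô processes with diffusions $\sigma(t,X_t)$ and $\sigma(t,X'_t)$. Then $Y=X-X'$ satisfies $d\|Y\|=\operatorname{sgn}(Y)\cdot dY$.*

*Proof.* Stop as soon as one of $t$, $\|X_t\|$, $\|X'_t\|$ is at least $R$, and use (6) with $\rho=\rho_R$. By (H1), the integral of the last term lies in $[0,m\varepsilon R]$. As $\varepsilon\to0$, we have $F\to\|\cdot\|$, and $\nabla F\to\operatorname{sgn}$ boundedly and pointwise. The latter also holds in vanishing coordinates, since $\varphi$ is even. Dominated convergence gives the identity up to the stopping time. Now let $R\to\infty$. ∎

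## 4. The frozen equation

In this section, $\mu$ is a locally bounded flow for which $b(t,x):=b(t,x,\mu(t))$ is Borel. This function is continuous in $x$ and bounded on bounded sets. Since $\vartheta$ vanishes on the diagonal, (H3) gives
$$
\operatorname{sgn}(x-y)\cdot\big(b(t,x)-b(t,y)\big)\le\gamma^+(t)\|x-y\|. \tag{7}
$$
The *defect* of an Itô process $U$ with drift $A$ and diffusion $S$ is
$$
D^U_t=\|A_t-b(t,U_t)\|+|S_t-\sigma(t,U_t)|^2.
$$

**Lemma 3.** *For all $T,R,\delta>0$ there is a constant $C$ with the following property. If $U,V$ are Itô processes, $\tau\le T$ is a stopping time, and $\|V\|\le R$ on $[0,\tau)$, then*
$$
E\|U_\tau-V_\tau\|\le\delta+C\,E\Big[\|U_0-V_0\|+\int_0^\tau\big(D^U_t+D^V_t\big)\,dt\Big].
$$

*Proof.* Construct $F$ from $\rho_{T+R+1}$ and $\varepsilon\in(0,1]$. Put
$$
\omega_\varepsilon(t)=\sup\big\{\|b(t,y-z)-b(t,y)\|:\ \|y\|\le R,\ \|z\|\le m\varepsilon\big\}.
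$$
By continuity in space and bounded convergence, $\int_0^T\omega_\varepsilon\,dt\to0$ as $\varepsilon\to0$.

Let $t\le T$ and $\|y\|\le R$, and let $x$ be arbitrary. Apply (7) to the points $x$ and $y-z$. Replace $b(t,y-z)$ by $b(t,y)$, at a cost of at most $\omega_\varepsilon(t)$, and integrate against $\pi(dz)$. This gives
$$
\nabla F(x-y)\cdot\big(b(t,x)-b(t,y)\big)\le\gamma^+(t)F(x-y)+\omega_\varepsilon(t).
$$
We also have
$$
\varphi(x_i-y_i)\,|\sigma_i(t,x)-\sigma_i(t,y)|^2\le\varepsilon.
$$
Indeed, the left side vanishes unless $|x_i|\le R+1$. In that case (H1) applies once the other coordinates, on which $\sigma_i$ does not depend, are set to zero.

Insert these two bounds in (6) for $Y=U-V$, using $|p+q+r|^2\le3(|p|^2+|q|^2+|r|^2)$. On $[0,\tau)$, the drift of $F(Y)$ is at most
$$
\gamma^+F(Y)+\omega_\varepsilon+3m\varepsilon+C_\varepsilon\big(D^U+D^V\big),\qquad C_\varepsilon=1+3\max\varphi.
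$$
By (5),
$$
e^{-\int_0^T\gamma^+}E\|Y_\tau\|\le E\|Y_0\|+m\varepsilon(1+3T)+\int_0^T\omega_\varepsilon\,dt+C_\varepsilon E\int_0^\tau\big(D^U+D^V\big)\,dt.
$$
Choose $\varepsilon$ so small that the two middle terms add up to at most $\delta e^{-\int_0^T\gamma^+}$. ∎

**Proposition 4.** *Equation (3) has a strong solution starting at $\xi$, with locally bounded first moment.*

*Proof.* Define the Euler approximations, interval by interval, by
$$
U^n_t=\xi+\int_0^tb(s,\bar U^n_s)\,ds+\int_0^t\sigma(s,\bar U^n_s)\,dW_s,\qquad\bar U^n_s=U^n_{\lfloor ns\rfloor/n}. \tag{8}
$$
They are adapted to the augmented filtration of $\xi$ and $W$. Fix $T,R>0$, and let $\tau_n=T\wedge\inf\{t:\|U^n_t\|\ge R\}$.

*The defects vanish.* Before $\tau_n$, the integrands in (8) are bounded uniformly in $n$. Hence
$$
E\big[|U^n_t-\bar U^n_t|^2\,1_{\{t<\tau_n\}}\big]=O(1/n).
$$
For each $t$, the maps $b(t,\cdot)$ and $\sigma(t,\cdot)$ are uniformly continuous on $\{\|x\|\le R\}$. So the uniformly bounded variables $D^{U^n}_t1_{\{t<\tau_n\}}$ tend to $0$ in probability. By bounded convergence,
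$$
E\int_0^{\tau_n}D^{U^n}_t\,dt\to0. \tag{9}
$$

*Comparison with zero.* Apply Lemma 3, with radius $1$ and $\delta=1$, to $U=U^n$ and $V=0$. The defect of $V$ is $\|b(t,0)\|+|\sigma(t,0)|^2$, which is bounded on $[0,T]$. By (9), there is a constant $C_T$, independent of $R$, such that
$$
\limsup_nE\|U^n_{t\wedge\tau_n}\|\le C_T\qquad\text{for all }t\le T. \tag{10}
$$
In particular, $\limsup_nP(\tau_n<T)\le C_T/R$.

*Comparison with each other.* For $r>0$, let $\tau=\tau_n\wedge\tau_k\wedge\inf\{t:\|U^n_t-U^k_t\|\ge r\}$. Then
$$
P\Big(\sup_{t\le T}\|U^n_t-U^k_t\|\ge r\Big)\le P(\tau_n<T)+P(\tau_k<T)+\frac1r\,E\|U^n_\tau-U^k_\tau\|.
$$
The last term tends to $0$ as $n,k\to\infty$, by (9) and Lemma 3, in which $\delta$ is arbitrary. The upper limit of the left side is therefore at most $2C_T/R$ for every $R$, so it is $0$. Thus $(U^n)$ is Cauchy for locally uniform convergence in probability. Its limit $X$ is continuous and adapted to the augmented filtration of $\xi$ and $W$.

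*The limit.* Along a subsequence, $U^n\to X$ locally uniformly a.s., and hence also $\bar U^n\to X$. Bounded convergence on each path gives
$$
\int_0^T\Big(\|b(t,\bar U^n_t)-b(t,X_t)\|+|\sigma(t,\bar U^n_t)-\sigma(t,X_t)|^2\Big)dt\to0\quad\text{a.s.}
$$
We may therefore pass to the limit in (8), and $X$ solves (3).

Finally, $\|U^n_t\|\wedge R\le\|U^n_{t\wedge\tau_n}\|$ for $t\le T$, so (10) gives $E[\|X_t\|\wedge R]\le C_T$. Letting $R\to\infty$ yields $\sup_{t\le T}E\|X_t\|\le C_T$. ∎

## 5. Proof of Theorem 1

Fix $T>0$. For $s,t\le T$, put
$$
k(s)=e^{\int_s^T\gamma^+}\ell(s),\qquad K(t)=\int_0^tk(s)\,ds.
$$
Suppose that $X,X'$ have the same initial value and solve the frozen equations of two flows $\mu,\nu$. Suppose also that $\vartheta(\mu(t),\nu(t))\le\theta(t)$ on $[0,T]$, with $\theta$ measurable. By Lemma 2 and (H3), the drift of $\|X-X'\|$ is at most $\gamma^+\|X-X'\|+\ell\theta$. So (5) gives
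$$
E\|X_t-X'_t\|\le\int_0^tk(s)\theta(s)\,ds\qquad(t\le T). \tag{11}
$$
Taking $\mu=\nu$ and $\theta=0$ proves uniqueness for (3). With Proposition 4, this establishes the assertions about $X^\mu$.

**Uniqueness in (i).** Apply (11) with $\theta(t)=\vartheta(\mathcal L(X_t),\mathcal L(X'_t))$. Since $\ell\theta$ is integrable on $[0,T]$, the function $u(t)=E\|X_t-X'_t\|$ is bounded there. By (2), $\theta\le u$, so Gronwall's lemma gives $u=0$. By path continuity, $X$ and $X'$ are indistinguishable. If both have locally bounded first moments, the integrability of $\ell\theta$ follows from (2).

**Existence in (i), and (ii).** For $n\ge1$, write $X^n=X^{\mu_{n-1}}$ and $d_n(t)=E\|X^{n+1}_t-X^n_t\|$. The iteration is well defined, since each $X^n$ is continuous and has locally bounded first moment. The flow $\mu_n$ is also Borel for $\mathcal W_1$: truncating the coordinates of $X^n$ exhibits it as a pointwise limit of $\mathcal W_1$-continuous maps.

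By (11) and (2), for $t\le T$,
$$
d_1(t)\le\Delta(T)K(t),\qquad d_{n+1}(t)\le\int_0^tk(s)d_n(s)\,ds.
$$
Induction gives
$$
d_n(t)\le\Delta(T)\frac{K(t)^n}{n!}\qquad\text{and}\qquad d_n(t)\le\Big(\sup_{[0,T]}d_1\Big)\frac{K(t)^{n-1}}{(n-1)!}. \tag{12}
$$
The second bound shows that $r_n:=\sum_{i\ge n}\sup_{[0,T]}d_i$ is finite and tends to $0$, even if $\Delta(T)=\infty$. As $T$ is arbitrary, $X^n_t$ converges in $L^1$ to some $Z_t$ for every $t$. The flow $\mu(t)=\mathcal L(Z_t)$ satisfies
$$
\sup_{t\le T}\mathcal W_1\big(\mu_n(t),\mu(t)\big)\le r_n, \tag{13}
$$
and so it is locally bounded.

To apply Proposition 4 to $\mu$, we check measurability. For $\nu,\nu'\in\mathcal P$, take $y=x-\varepsilon\operatorname{sgn}\big(b(t,x,\nu)-b(t,x,\nu')\big)$ in (H3) and let $\varepsilon\downarrow0$. This gives
$$
\|b(t,x,\nu)-b(t,x,\nu')\|\le\ell(t)\vartheta(\nu,\nu').
$$
Hence $b(t,x,\mu(t))=\lim_nb(t,x,\mu_n(t))$ is Borel in $(t,x)$.

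Let $X$ be the strong solution of (3) that Proposition 4 provides for this flow. By (11) and (13),
$$
E\|X^{n+1}_t-X_t\|\le r_nK(T)\to0\qquad(t\le T).
$$
Thus $X_t=Z_t$ a.s., and $\mathcal L(X_t)=\mu(t)$ for every $t$. So $X$ solves (1). Estimate (4) follows from (13) and the first bound in (12).

**Part (iii).** The map $\nu\mapsto\mathcal W_1(\nu,\delta_0)=\int|x|\,\nu(dx)$ is affine and continuous on $\mathcal P_1$, so $M$ is convex and closed.

Suppose that $\mu_{n-1}\in M$. Since $\sigma(\cdot,0)=0$, Lemma 2 applies to $X^n$ and the zero process. By (H4), the drift of $\|X^n\|$ is at most $g\|X^n\|+h+cv$. So (5) gives
$$
\mathcal W_1(\mu_n(t),\delta_0)\le E\|X^n_t\|\le e^{\int_0^tg}E\|\xi\|+\int_0^te^{\int_s^tg}(h+cv)(s)\,ds=v(t).
$$
The last equality holds because $v'=gv+(h+cv)$ a.e. and $v(0)=E\|\xi\|$. Hence $\mu_n\in M$, and the proof is complete. ∎

## 6. A by-product: the sharp pathwise exponent

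The paper [6] also studies stability when the coefficients are random. Its results for Osgood and Hölder drifts are separate from Theorem 1 and are not treated here. Its pathwise exponential stability result, however, follows in a stronger form from Section 3.

Let $b$ and $\sigma$ depend progressively on $\omega$. In place of (H1)–(H3), assume only:

- the inequality in (H1), with the right side multiplied by a process $H^R$ with locally square-integrable paths;
- (H3), with $\ell$ replaced by a progressive process $\Lambda\ge0$ whose mean $\ell(t):=E\Lambda_t$ is locally integrable.

These follow from conditions (C.1) and (C.6) of [6]. Put $\Gamma(t)=\int_0^t\gamma$ and $L(t)=\int_0^t\ell$.

**Proposition 5.** *Let $X,X'$ solve (1). Put $Y=X-X'$ and $\theta(t)=\vartheta(\mathcal L(X_t),\mathcal L(X'_t))$. Suppose that $u_0=E\|Y_0\|<\infty$ and that $\ell\theta$ is locally integrable. Then, for all $t\ge0$ and $r>0$,*
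$$
E\|Y_t\|\le u_0e^{\Gamma(t)+L(t)},\qquad P\Big(\sup_{s\ge0}\frac{\|Y_s\|}{(1+L(s))^2\,e^{\Gamma(s)+L(s)}}>r\Big)\le\frac{2u_0}r.
$$

*Proof.* Lemma 2 still holds, since the integral of the last term in (6) is now at most $m\varepsilon\int_0^R(H^R_t)^2dt$. So the drift of $\|Y\|$ is at most $\gamma\|Y\|+\Lambda\theta$. By (5), $u(t)=E\|Y_t\|$ satisfies
$$
e^{-\Gamma(t)}u(t)\le u_0+\int_0^te^{-\Gamma}\ell\theta\,ds.
$$
Thus $u$ is locally bounded. Since $\theta\le u$, Gronwall's lemma gives the first claim.

It follows that $V=(1+L)^{-2}e^{-\Gamma-L}\|Y\|$ has drift at most $u_0\Lambda(1+L)^{-2}$. The expected integral of this bound over $[0,\infty)$ is at most $u_0$. By (5), $EV_\tau\le2u_0$ for every bounded stopping time $\tau$. As in the usual maximal inequality, take $\tau=T\wedge\inf\{s:V_s\ge r\}$ and let $T\to\infty$. ∎

The hypotheses of [6, Corollary 3.17] imply that $L(t)=O(t)$ and $\limsup_{t\to\infty}t^{-\alpha}(\Gamma+L)(t)\le\hat\lambda<0$, where $\alpha$ and $\hat\lambda$ are their $\alpha_l$ and $\hat\lambda_l$. Proposition 5 then gives
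$$
\limsup_{t\to\infty}\,t^{-\alpha}\log\|Y_t\|\le\hat\lambda\quad\text{a.s.}
$$
The bound in [6] is $\hat\lambda/2$, and it is proved under an additional global $\tfrac12$-Hölder condition on $\sigma$. The equation $dX_t=\hat\lambda\alpha t^{\alpha-1}X_t\,dt$ shows that $\hat\lambda$ cannot be improved.
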